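# The Supersymmetry Gap for Killing Superalgebras Beyond Eleven Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the amount of supersymmetry that a curved Lorentzian spacetime of any dimension can carry. If a Poincaré superalgebra has $N$ real supercharges, we prove that each of its non-trivial filtered subdeformations has odd dimension at most $\frac N2+16$. The curved maximally supersymmetric backgrounds of eleven-dimensional supergravity attain this bound. In every dimension $n\geq12$, and for every spinor module, we show that the exact maximum is $\frac N2+8$. No field equation, restriction on spins or realisability condition is assumed, so the bounds also apply to Killing spinors subject to algebraic constraints. The proof degenerates an arbitrary deformation to one invariant under null rotations, and then combines the pairing of bosonic and fermionic modes with an isoperimetric inequality for spinor weights.

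*2020 Mathematics Subject Classification:* 17B66; 83E50; 17B56

## 1 Introduction

**Killing superalgebras in arbitrary dimension.** Figueroa-O'Farrill and Santi showed that the Killing superalgebra of an eleven-dimensional supergravity background is a filtered deformation of a graded subalgebra of the Poincaré superalgebra [12]. Beckett [2] extended this description to every dimension and spinor module, and showed how to reconstruct geometries from suitable deformations with more than half of the supersymmetry. That framework has no upper limit on the dimension $n$ or on the number $N$ of real supercharges. It is therefore natural to ask which curved geometries it contains when $n>11$ or $N>32$.

The usual reason for stopping at eleven dimensions is Nahm's theorem [20], which concerns the spins in massless multiplets and the existence of anti-de Sitter and conformal superalgebras. It does not address curved backgrounds which preserve only some of the supercharges. The same is true of the classification of Tanaka prolongations of supertranslation algebras [1]. The Spencer cohomology of the full Poincaré superalgebra has been computed in particular cases, for example in [8, 11]. It governs only the deformations called *realisable* in [2], whose defining cocycle extends to all spinors. Killing spinors cut out by algebraic constraints need not give deformations of that kind.

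**The supersymmetry gap.** A gap problem asks how much symmetry is possible just below the most symmetric models. In eleven-dimensional supergravity, backgrounds with at least 30 Killing spinors are maximally supersymmetric [14], an example with 26 is known [18], and further rigidity results appear in [9]. Superalgebras formed from subspaces of spinors on plane waves were studied in [16]. We solve the gap problem for Killing superalgebras in all dimensions above eleven.

**Main Theorem.** *Let $\mathfrak s$ be a Poincaré superalgebra in Lorentzian dimension $n\geq3$, with $N$ real supercharges and positive Dirac current. Let $\mathfrak g$ be a non-trivial filtered deformation of a graded subalgebra of $\mathfrak s$.*

1. *We have $\dim\mathfrak g_{\bar1}\leq \frac N2+16$.*
2. *If $n\geq12$, then $\dim\mathfrak g_{\bar1}\leq \frac N2+8$.*
3. *For every such $\mathfrak s$ with $n\geq12$, equality in (2) is attained by a superalgebra of a curved plane wave.*

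Thus a curved spacetime of dimension at least twelve preserves a fraction at most $\frac12+\frac8N\leq\frac58$ of the supersymmetry; Corollary 5.2 gives the precise geometric statement. For maximal supersymmetry, part (1) returns the bound $N\leq32$. As in [2], no $R$-symmetry generators appear in the brackets. This hypothesis is needed, as the superalgebras $\mathfrak{osp}(k|4)$ show; see [3] for the extended setting.

**Methods.** Our first step is an algebraic Penrose limit, and the fact that such limits do not decrease supersymmetry is familiar from [4]. Degeneration to an extremal weight is also central to the work of Kruglikov and The on gaps in parabolic geometry [17]. On a plane wave, the supercharges beyond the standard half are the *supernumerary* ones of [7, 13]. We bound their number using the pairing of non-zero modes from supersymmetric quantum mechanics [22], Harper's isoperimetric theorem [15], and the classification of transitive actions on spheres [5, 6, 19].

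**Aim and structure.** Section 2 fixes conventions and encodes a deformation by its *symbol*. Section 3 reduces the problem to symbols of boost weight 0, 1 or 2, and treats weights 0 and 2. Section 4 treats weight 1, which is the plane-wave case. Section 5 constructs the extremal example and completes the proof.

## 2 Background

### 2.1 Poincaré superalgebras in a light-cone frame

Let $(V,\eta)$ be a Lorentzian vector space of dimension $n\geq3$ and mostly plus signature. Let $S$ be a real spinor module, possibly reducible, of dimension $N$. Let $\kappa\colon\odot^2S\to V$ be an equivariant map which is *positive*: $\kappa(s,s)$ is non-zero, causal and future-directed for $s\neq0$. The Poincaré superalgebra is $\mathfrak s=V\oplus S\oplus\mathfrak{so}(V)$, graded in degrees $-2,-1,0$. We put
$$m=n-2,\qquad L=N/2.$$

**Theorem 2.1** (homogeneity theorem [10], [2, Theorem 4.8]). *If $S'\subseteq S$ and $\dim S'>L$, then $\kappa(S',S')=V$. In particular, no non-zero element of $\mathfrak{so}(V)$ annihilates $S'$.*

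Write $V=\mathbb Re_+\oplus E\oplus\mathbb Re_-$, with $e_\pm$ future-directed null vectors, $\eta(e_+,e_-)=-2$, and $E$ their orthogonal complement. The eigenvalues of the boost $e_\pm\mapsto\pm e_\pm$ will be called *weights*. Then $S=S_+\oplus S_-$, with weights $\pm\frac12$. We write $q$ for elements of $S_+$ and $Q$ for elements of $S_-$.

For $x\in E$, define the null rotation $K_x$ by
$$K_xe_-=2x,\qquad K_xy=\eta(x,y)e_+\quad(y\in E),\qquad K_xe_+=0.$$
Define $\bar K_x$ by exchanging $e_+$ and $e_-$, and put $\mathfrak n=\{K_x : x\in E\}$. Let $c_x$ be the action of $K_x+\bar K_x$ on $S$. It exchanges $S_+$ and $S_-$ and satisfies $c_x^2=|x|^2$.

Positivity and equivariance give Euclidean inner products on $S_\pm$ for which $c_x$ is self-adjoint and
$$\kappa(Q,Q')=\langle Q,Q'\rangle e_-,\qquad \kappa(q,q')=\langle q,q'\rangle e_+,\qquad \kappa(Q,q)=\sum_i\langle c_iQ,q\rangle e_i .$$
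Here $(e_i)$ is an orthonormal basis of $E$. An element $A\in\mathfrak{so}(E)$ acts on $S$ as $\frac14\sum A_{ij}c_ic_j$, where $A_{ij}=\eta(e_i,Ae_j)$.

Since $S$ is a graded Clifford module, $\dim S_\pm=L$, and $L$ is a multiple of the following number.

| $m$ | 8 | 9 | 10 | 11, 12 | 13–16 | 17 |
|---|---|---|---|---|---|---|
| divisor of $L$ | 8 | 16 | 32 | 64 | 128 | 256 |

The divisor is multiplied by 16 when $m$ increases by 8. For $m=12$, each half-spin representation has even multiplicity in $S_\pm\otimes\mathbb C$.

### 2.2 Filtered subdeformations and their symbols

Let $\mathfrak g$ be a filtered deformation of a graded subalgebra $V\oplus S'\oplus\mathfrak h$ with $\dim S'>L$. Proposition 4.15 of [2] presents its brackets in terms of maps $\lambda\colon V\to\mathfrak{so}(V)$, $\beta\colon V\otimes S'\to S$, $\gamma\colon\odot^2S'\to\mathfrak{so}(V)$ and $\theta\colon\wedge^2V\to\mathfrak{so}(V)$.

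After replacing $v$ by $v+\lambda(v)$, that presentation identifies $\mathfrak g$ with a subspace of $\mathfrak s$. Brackets involving $\mathfrak{so}(V)$ are those of $\mathfrak s$, and
$$[s,t]=\kappa(s,t)+\gamma(s,t),\qquad [v,s]=\beta_vs,\qquad [v,v']=\theta(v,v'),\tag{2.1}$$
where
$$\gamma(s,t)v=-\kappa(\beta_vs,t)-\kappa(s,\beta_vt).\tag{2.2}$$
If $\beta=0$, then $\gamma=0$ and $V=[S',S']\subseteq\mathfrak g$. The Jacobi identity then gives $\theta=0$, so the deformation is trivial.

**Definition 2.2** (symbol). Let $S'\subseteq S$ have dimension greater than $L$, let $\beta\colon V\otimes S'\to S$ be linear, and define $\gamma$ by (2.2). The pair $(S',\beta)$ is a *symbol* if $\gamma$ takes values in $\mathfrak{so}(V)$ and, for some $\theta$, the brackets (2.1) make $[S',S']\oplus S'$ a Lie superalgebra. Its *excess* is $\delta=\dim S'-L$.

A non-trivial deformation with $\dim S'>L$ therefore has a symbol with $\beta\neq0$. We write $\rho(v+A)=\beta_v+A$ for the action of an even element on $S'$. For $\omega\in\odot^2S'$, we write $X(\omega)=\kappa(\omega)+\gamma(\omega)$ and $\rho(\omega)=\rho(X(\omega))$.

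### 2.3 Spinor weights and the cube

Let $E'\subseteq E_{\mathbb C}$ be a non-degenerate subspace of dimension $2r$, and let $T$ be a maximal torus of $\operatorname{Spin}(E')$. Its weight spaces $S_{\pm,\varepsilon}\subseteq S_\pm\otimes\mathbb C$ are indexed by the vertices $\varepsilon$ of the cube $\{+,-\}^r$. The *level* of a vertex is its number of minus signs, and its *parity* is that of its level. Let $\varepsilon^j$ be $\varepsilon$ with the $j$th sign changed.

A non-null vector in the $j$th coordinate plane maps $S_{-,\varepsilon}$ bijectively to $S_{+,\varepsilon^j}$. A non-null vector orthogonal to $E'$ maps it bijectively to $S_{+,\varepsilon}$. Hence $\mu_\varepsilon=\dim S_{+,\varepsilon}$ depends only on the parity of $\varepsilon$, and is constant if $m>2r$. It is also constant if $r$ is odd, because $S_+$ is self-dual.

Suppose that complex subspaces $W\subseteq S_-\otimes\mathbb C$ and $U\subseteq S_+\otimes\mathbb C$ satisfy $c(E')W\subseteq U$, or $c(E_{\mathbb C})W\subseteq U$. Take their limits under a generic one-parameter subgroup of $T$. The limits are $T$-invariant, have the same dimensions and satisfy the same inclusion. Any element of $\operatorname{Lie}T$ which preserved $U$ and $W$ keeps its eigenvalue multiplicities on them. We call this *toric degeneration*. Afterwards,
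$$\dim W_\varepsilon\leq\dim U_{\varepsilon^j}\qquad\text{for all }\varepsilon,j.\tag{2.3}$$

For a set $A$ of vertices, let $\partial A$ be the set of vertices adjacent to some element of $A$. If $A$ has a single parity, deleting the last coordinate identifies $\partial A$ with the closed neighbourhood of $A$ in the $(r-1)$-cube. Harper's theorem [15] states that, among sets of a given size, initial segments for the order by level and then lexicographic order have the smallest closed neighbourhoods. For $A$ of a single parity, this gives
$$|\partial A|\geq\begin{cases}11&\text{if } r=5,\ |A|=4,\\ 34&\text{if } r=8,\ |A|=9,\\ 9r-44&\text{if } r\geq9,\ |A|=9.\end{cases}\tag{2.4}$$

**Lemma 2.3.** *If $r\geq8$ and $\dim W=9$, then $\dim c(E')W>4r$.*

*Proof.* Apply toric degeneration to $W$ and $U=c(E')W$. Put $A_i=\{\varepsilon:\dim W_\varepsilon\geq i\}$. Then $\sum|A_i|=9$, and (2.3) gives $\dim U\geq\sum|\partial A_i|$.

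Split each $A_i$ by parity; the two parts have disjoint neighbourhoods. The cube is large enough for us to translate all these parts to disjoint sets of one parity. Their union $A$ has nine elements and $\dim U\geq|\partial A|$. Now apply (2.4). ∎

## 3 Degeneration of symbols

### 3.1 Adapted symbols

**Lemma 3.1.** *The symbols with $\beta\neq0$ and fixed excess, taken up to rescaling of $\beta$, form a compact $\operatorname{Spin}_0(V)$-space.*

*Proof.* A pair $(S',\beta)$ is a symbol exactly when $\gamma$ is $\mathfrak{so}(V)$-valued, every $\rho(\omega)$ preserves $S'$, and for some $\theta$
$$\rho(s,s)s=0,\qquad [X(\omega),X(\omega')]=X(\rho(\omega)\omega'),\qquad [\rho(\omega),\rho(\omega')]=\rho(\rho(\omega)\omega').$$
The Jacobi identity for three even elements follows from these, because $X$ is onto the even part.

The conditions are invariant under $\operatorname{Spin}_0(V)$ and under $(\beta,\theta)\mapsto(t\beta,t^2\theta)$. By Theorem 2.1, the middle equation determines $\theta$ continuously from $(S',\beta)$. Symbols therefore form a closed subset of a projective bundle over a Grassmannian. ∎

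We call a symbol with $\beta\neq0$ *adapted, of weight $w$,* if $S'$ is invariant under the boost and $\mathfrak n$, and $\beta$ is $\mathfrak n$-invariant of weight $w$.

**Proposition 3.2.** *If there is a symbol with $\beta\neq0$, then there is an adapted symbol with the same excess.*

*Proof.* Let $k=\dim S'$. Contraction with a volume element of $S'$ turns $\beta$ into an element of $V^*\otimes\wedge^{k-1}S\otimes S$. Together with the Plücker and Segre maps, this embeds the space of Lemma 3.1 equivariantly in the projectivisation of a real representation.

The group generated by the boost and $\mathfrak n$ is connected and acts by real triangular matrices. Such a group has a fixed point in every non-empty compact invariant subset of projective space [21]. A fixed point is an adapted symbol. ∎

From now on, $(S',\beta)$ is adapted. Then
$$S'=U\oplus W,\qquad U\subseteq S_+,\quad W\subseteq S_-,\quad c(E)W\subseteq U,$$
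and
$$\delta=\dim U+\dim W-L\leq\dim W.\tag{3.1}$$
Write $\beta_\pm=\beta_{e_\pm}$. Invariance under $\mathfrak n$ says that
$$2\beta_x=[K_x,\beta_-],\qquad \eta(x,y)\beta_+=[K_x,\beta_y].\tag{3.2}$$
So $\beta_-$ determines $\beta$. It has weight $w-1$, whence $w\in\{0,1,2\}$.

The maps $\gamma$ and $\theta$ are also $\mathfrak n$-invariant, of weights $w$ and $2w$. Thus $\mathfrak n$ acts by derivations, and
$$\widehat{\mathfrak g}=\bigl([S',S']+\mathfrak n\bigr)\oplus S'$$
is a Lie superalgebra under (2.1).

### 3.2 Weights two and zero

**Lemma 3.3.** *The weight $w=2$ does not occur.*

*Proof.* If $w=2$, then $\beta_-U=0$ and $\beta_x=0$ for $x\in E$, by weights. For $Q\in W$, the element $\gamma(Q,Q)$ has weight 1, so it lies in $\mathfrak n$. It annihilates $E$ by (2.2), so it is zero. Then $\rho(Q,Q)Q=|Q|^2\beta_-Q=0$, which gives $\beta=0$. ∎

**Proposition 3.4.** *If $w=0$, then $\dim W\leq2$.*

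*Proof.* Put $B=\beta_-|_U\colon U\to S_-$ and $C=\beta_+|_W\colon W\to S_+$. Equations (2.2) and (3.2), and skew-symmetry of $\gamma(Q,q)$, give
$$\begin{gathered}Bc_xQ=-c_xCQ,\qquad \beta_xQ=\tfrac12c_xCQ,\qquad \beta_xq=\tfrac12c_xBq,\\ \gamma(Q,Q)=-\bar K_{\kappa(Q,CQ)},\qquad \langle Q,Bq\rangle=-\langle CQ,q\rangle.\end{gathered}\tag{3.3}$$

*Step 1. If $CQ=\mu c_xQ$ and $CQ'=\mu c_xQ'$ for a unit $x\in E$ and orthonormal $Q,Q'\in W$, then $\mu=0$.*

Put $q=c_xQ'$ and $y=\kappa(Q,q)$, so that $y\perp x$. By (3.3),
$$\rho(Q,Q)q=-2\mu Q',\qquad \langle\beta_yQ,Q'\rangle=-\tfrac\mu2|y|^2.$$
The $\mathfrak{so}(E)$-component $A$ of $\gamma(Q,q)$ has entries
$$A_{ij}=-\tfrac\mu2\langle(c_xc_ic_jc_x-c_jc_i)Q,Q'\rangle .$$
Choose $e_1=x$. Then $A_{1j}=0$, while $A_{ij}=-\mu J_{ij}$ for $i,j>1$, where $J_{ij}=\langle c_ic_jQ,Q'\rangle$. The boost component of $\gamma(Q,q)$ maps $Q$ to a multiple of itself. Pairing the Jacobi identity $\rho(Q,Q)q+2\rho(Q,q)Q=0$ with $Q'$ therefore gives
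$$\mu\Bigl(2+|y|^2+\tfrac12\sum_{i,j>1}J_{ij}^2\Bigr)=0.$$

*Step 2. Suppose that $\widehat{\mathfrak g}$ contains some $\bar K_v\neq0$.*

This element and $\mathfrak n$ generate $\mathfrak{so}(V)$, so $\widehat{\mathfrak g}_{\bar0}=V\oplus\mathfrak{so}(V)$. In particular $B$, $C$ and the $c_x$ take values in $S'$.

The element $[e_+,e_-]\in\mathfrak{so}(V)$ has weight 0, so it acts on $W$ as a scalar plus a skew map. It also acts as $-BC$, which is symmetric and non-negative by (3.3). Hence $-BC=\mu^2$ for some real $\mu$. If $\mu=0$, then (3.3) gives $C=0$ and $B=0$, contrary to $\beta\neq0$.

For a unit $x$, the endomorphism $c_xC$ of $W$ is symmetric with square $\mu^2$. Its two eigenspaces have dimension at most one by Step 1.

*Step 3. Suppose that $\widehat{\mathfrak g}$ contains no $\bar K_v\neq0$.*

Its weight $-1$ part is then spanned by a single element $X=e_-+\bar K_a$, and $[Q,Q]=|Q|^2X$. Choose a unit $x$ with $a\in\mathbb Rx$, and put $Z=[X,K_x]$ and $u=\rho(X)$. On $W$, the element $Z$ acts as
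$$P=uc_x=c_ac_x-c_xC.$$

Write $[Z,X]=2\tau X$. Applying $Z$ to $[Q,Q]$ shows that $P-\tau$ is skew. Evaluating $\rho([Z,X])$ on $U$ gives $uc_xu=\tau u$, so $P^2=\tau P$. These two facts force $P=\tau$.

Thus $C=\mu c_x$ on $W$ for some real $\mu$. If $\mu=0$, then $a=0$ by (3.3). In that case $B=u$ takes values in $W$, and (3.3) gives $B=0$, a contradiction. Step 1 now gives $\dim W\leq1$. ∎

## 4 Plane-wave superalgebras

Throughout this section, $w=1$.

### 4.1 Structure and the pairing of modes

Define a degree on $\mathfrak s$ by adding $1$, $\frac12$ and $0$ to the weight on $V$, $S$ and $\mathfrak{so}(V)$ respectively. Since $w=1$, the brackets (2.1) respect this degree. The parts of $\widehat{\mathfrak g}$ in degrees 0, 1 and 2 are
$$\mathfrak d=\mathfrak d_{\bar0}\oplus W,\qquad \mathcal O=\mathcal B\oplus U,\qquad \mathbb Re_+,$$
where $\mathfrak d_{\bar0}=[W,W]$ and $\mathcal B=E\oplus\mathfrak n$. We think of $\mathcal O$ as a space of oscillator modes on which $\mathfrak d$ acts.

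By weights, $\beta_+=0$ and $\gamma(q,q)=0$. Equation (2.2) shows that $\gamma(Q,Q)$ annihilates $e_+$, so $\gamma(Q,Q)\in\mathfrak{so}(E)$. Evaluating (2.2) on $e_-$ then gives $\langle Q,\beta_-Q\rangle=\langle q,\beta_-q\rangle=0$. Hence:

- $\mathfrak d_{\bar0}$ is a subalgebra of the compact Lie algebra $\mathbb Re_-\oplus\mathfrak{so}(E)$;
- it acts on $U$ and $W$ by skew maps, and it annihilates $e_+$;
- $[Q,Q]\in|Q|^2e_-+\mathfrak{so}(E)$.

For $b\in\mathcal B$, we have $[b,[Q,b]]=0$ by degree. Applying $\operatorname{ad}Q$ gives the positivity identity
$$2\,\bigl|[Q,b]\bigr|^2e_+=-\bigl[b,[[Q,Q],b]\bigr].\tag{4.1}$$

**Lemma 4.1** (pairing). *Let $Q\in W_{\mathbb C}$. On each of $\mathfrak d_{\mathbb C}$ and $\mathcal O_{\mathbb C}$, every non-zero eigenvalue of $\operatorname{ad}[Q,Q]$ has the same multiplicity in the even and odd parts. Moreover, $[Q,Q]$ has rank at most $2m$ on $U_{\mathbb C}$.*

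*Proof.* The operator $\operatorname{ad}Q$ is odd and has square $\frac12\operatorname{ad}[Q,Q]$. It is therefore invertible on each generalised eigenspace with non-zero eigenvalue. On $U_{\mathbb C}$, its square factors through $\mathcal B_{\mathbb C}$. ∎

A *null square* is an element $[Q,Q]$ with $Q\in W_{\mathbb C}$ and $\langle Q,Q\rangle=0$, the inner product being extended bilinearly. It lies in $\mathfrak{so}(E_{\mathbb C})$. There are three cases: all null squares vanish, some null square is not nilpotent, or all are nilpotent and some are non-zero.

### 4.2 Vanishing null squares

**Proposition 4.2.** *If all null squares vanish, then $\dim W\leq8$.*

*Proof.* In this case $[Q,Q]=|Q|^2H$ for a fixed $H=e_-+A$, and $[H,W]=0$. Decompose $U=U_0\oplus U_1$ and $\mathcal B=\mathcal B_0\oplus\mathcal B_1$ into the parts on which $H$ is nilpotent and invertible respectively. The first decomposition is orthogonal, and $W$ preserves each $\mathcal B_i\oplus U_i$.

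We first show that $U_1\neq0$. Otherwise $\beta_-=-A$ on $S'$, and (3.2) gives $\beta_x=\frac12K_{Ax}$. For a unit $Q$, equation (2.2) then gives $Ax=\gamma(Q,Q)x=-Ax$. So $A=0$ and $\beta=0$, a contradiction.

Write $\dim U_1=2l$, fix a unit $Q\in W$, and put
$$E_1=\{x\in E: c_xQ\in U_1\}.$$
The $U_0$-component of $c_xQ$ is $-[Q,b_0]$, where $b_0$ is the $\mathcal B_0$-component of $K_x$. By (4.1), its norm does not depend on the unit vector $Q$. Therefore $c(E_1)W\subseteq U_1$.

Next we show that $\dim E_1\geq l$. If $q\in U$ is orthogonal to $c(E)Q$, then $[Q,q]\in\mathfrak n$. Hence $[H,q]=2[Q,[Q,q]]$ lies in $c(E)Q\cap U_1=c(E_1)Q$. The projections of such $q$ to $U_1$ fill the orthogonal complement of $c(E_1)Q$ in $U_1$. As $H$ is injective on $U_1$, we obtain $2l-\dim E_1\leq\dim E_1$.

Suppose now that $W$ has a nine-dimensional subspace $W'$. Each eigenspace of $H$ in $\mathcal O_{\mathbb C}$ with non-zero eigenvalue is a graded module for the complex Clifford algebra of $W'$. Its odd part therefore has dimension divisible by 16. These eigenvalues occur in conjugate pairs, so $16$ divides $l$.

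Choose $E'\subseteq (E_1)_{\mathbb C}$ non-degenerate of dimension $l=2r$. Then $r\geq8$ and $\dim c(E')W'_{\mathbb C}\leq2l=4r$, contrary to Lemma 2.3. ∎

### 4.3 A null square which is not nilpotent

**Proposition 4.3.** *If some null square is not nilpotent, then $\delta\leq16$. If also $m\geq10$, then $\delta\leq8$.*

*Proof.* Let $Y=[Q_0,Q_0]$ be such a square, and complexify throughout. Choose a real linear functional $\mathbb C\to\mathbb R$ which vanishes on no non-zero eigenvalue of $Y$ on $E$, $S$ or $\mathfrak{so}(E)$. Apply it to the eigenvalues of the semisimple part of $Y$. On each of these spaces, the resulting element of $\mathfrak{so}(E)$ acts as a polynomial in $Y$.

Let its non-zero eigenvalues on $E$ be $\pm a_1,\dots,\pm a_r$, with $a_1\geq\dots\geq a_r>0$, and let $E'$ be the sum of their eigenspaces. On the vertex $\varepsilon$ it has eigenvalue
$$\lambda(\varepsilon)=\tfrac12\sum_j\varepsilon_ja_j.$$
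Call $\varepsilon$ *neutral* if $\lambda(\varepsilon)=0$, and *charged* otherwise. After toric degeneration we have the following facts.

(a) The non-zero eigenvalues on $U$ are $\pm a_1,\dots,\pm a_r$, each listed twice. This follows from Lemma 4.1, since $\mathcal B\cong E\oplus E$. In particular, the charged part of $U$ has dimension $4r$.

(b) $W_\varepsilon\neq0$ for some neutral $\varepsilon$, because $[Y,Q_0]=0$.

(c) Inequality (2.3) holds. If $m>2r$, then also $\dim W_\varepsilon\leq\dim U_\varepsilon$.

Let $L^*$ be the sum of $\mu_\varepsilon$ over the charged vertices. Then
$$\delta\leq\dim W+4r-L^*.\tag{4.2}$$
By (b), $r\geq2$.

*The case $r=2$.* By (b), $a_1=a_2$. The neighbours of neutral vertices are charged, so the neutral part of $W$ has dimension at most 8. If $m>4$, so does the charged part, by (c). If $m=4$, the charged part vanishes by Lemma 4.1, since $\pm a_1$ are not eigenvalues on $\mathfrak{so}(4)$. Thus $\dim W\leq16$. For $m\geq10$ we have $L^*=L/2\geq16$, and (4.2) gives $\delta\leq8$.

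*A bound on $\dim W$ for $r\geq3$.* By (a) and (2.3), the vertices for which $\varepsilon^1$ is charged contribute at most $4r$ to $\dim W$.

Suppose that $W_\varepsilon\neq0$ and that $\varepsilon^1$ is neutral, say with $\varepsilon_1=+$. Then $\lambda(\varepsilon)=a_1$. No neighbour of $\varepsilon$ can have a larger eigenvalue, by (a), so $\varepsilon=(+,\dots,+)$ and
$$a_1=a_2+\dots+a_r.$$
We call this the *extremal* case. The $r-1$ neighbours $\varepsilon^j$ with $j\geq2$ then have eigenvalues in $(0,a_1)$. Such eigenvalues have total multiplicity $2(r-1)$ on $U$, so $\dim W_\varepsilon\leq2$. The case $\varepsilon_1=-$ is symmetric. Consequently,
$$\dim W\leq4r+4\ \text{ in the extremal case},\qquad \dim W\leq4r\ \text{ otherwise}.\tag{4.3}$$

*The extremal case.* There are exactly two neutral vertices. Only $(+,\dots,+)$ has eigenvalue $a_1$, so its multiplicity is at least 2 by (a). By (4.2), $\delta\leq8$ follows whenever $L^*\geq8r-4$.

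For $r=3$, we have $\dim W\leq16$. If $m\geq10$, then $L^*=3L/4\geq24$.

For $r\geq4$ with $\mu_\varepsilon$ constant, $L^*\geq2(2^r-2)\geq8r-4$.

Otherwise $m=2r$ with $r$ even, and both neutral vertices are odd. The even vertices give $L^*\geq2^r$, which suffices for $r\geq6$. For $r=4$ and $m=8$, an excess $\delta>16$ would force $L\geq24$. Then $L^*=8\mu_{\rm even}+6\mu_{\rm odd}\geq22$, and (4.2) gives $\delta\leq14$, a contradiction.

*The non-extremal case.* No neutral vertex has level $1$ or $r-1$, so $r\geq4$ by (b). Let $z$ be the number of neutral vertices. They form an antichain, so $z\leq\binom r{\lfloor r/2\rfloor}$ by Sperner's theorem.

For $r\geq5$, the minus sets of the neutral vertices of level 2 intersect pairwise, since two disjoint ones would exhaust $\sum a_j$. There are therefore at most $r-1$ of them. By (4.2) and (4.3), $\delta\leq8r-L^*$. We consider each $r$ in turn.

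**$r=4$.** We have $\delta\leq\dim W\leq16$. Let $m\geq10$, so that $\mu_\varepsilon=\mu\geq2$. If $z\leq4$, then $L^*\geq24$ and $\delta\leq8$. If $z=6$, all the $a_j$ are equal, and (a) and (c) show that $W$ is supported on neutral vertices. Then $\delta\leq\min(16,6\mu)+16-10\mu\leq8$.

**$r=5$.** Here $\mu_\varepsilon=\mu$ is constant and $z\leq8$, so we may assume that $\mu=1$.

Suppose that $z\geq6$. Three pairwise intersecting pairs form a star or a triangle, so three of the $a_j$ have a common value $a$. Let the other two be $a'\geq a''$. The eigenvalues are $\pm\frac32a+\nu$, once each, and $\pm\frac12a+\nu$, three times each, where $\nu=\frac12(\pm a'\pm a'')$. Since $z\geq6$, the value $\nu=a/2$ occurs.

The eigenvalue $a$ is then attained at no more than five vertices, unless $(a',a'')=(2a,a)$, when it is attained at seven. But (a) requires at least six vertices in the first case and eight in the second. Hence $z\leq4$.

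The set $A=\{\varepsilon:U_\varepsilon=0\}$ therefore has at least $32-20-4=8$ elements. It contains $(+,\dots,+)$ and $(-,\dots,-)$, which have opposite parities. By (2.4), $|\partial A|\geq11+5$. Since $W$ vanishes on $\partial A$, we get $\delta\leq32-|A|-|\partial A|\leq8$.

**$r=6$.** If both parities occur in $S_+$, then $L^*\geq64-20$. Otherwise $m=12$, one parity occurs in $S_+$ with multiplicity at least 2, and $S_-$ has the other parity.

If the parity of $S_+$ is even, it has at most 10 neutral vertices. If it is odd, (b) supplies neutral vertices of levels 2 and 4, negative to each other. These are comparable with eight vertices of level 3, leaving at most 12 neutral ones. In either case $L^*\geq40$, so $\delta\leq8$.

**$r\geq7$.** For $r=7$, we have $L^*\geq128-35$. For $r\geq8$, we have $L^*\geq2^{r-1}-\binom r{\lfloor r/2\rfloor}\geq8r-8$. In both cases $\delta\leq8$. ∎

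### 4.4 Nilpotent null squares

We now assume that all null squares are nilpotent and that some are non-zero.

**Lemma 4.4.** *Suppose that $\dim W\geq9$. Then $W\cong\mathbb C^d$ and $\mathfrak d_{\bar0}=\mathbb RH\oplus\mathfrak k$, where $\mathfrak k\subseteq\mathfrak{so}(E)$ is one of*
$$\mathfrak{su}(d)\quad(d\geq5),\qquad \mathfrak{sp}(p)\quad(d=2p\geq6),$$
*acting on $W$ in the standard way. The element $H$ is central and acts on $W$ as a non-zero multiple of $i$. Moreover, $[Q,Q]-|Q|^2H$ is a non-zero multiple of the moment map of $\mathfrak k$.*

*Proof.* For a unit $Q$, put $H_Q=[Q,Q]$ and let $W^Q$ be its kernel on $W$. On a dense open subset of the unit sphere, $\dim W^Q$ takes its minimal value $j$.

Take $Q$ in this subset and $Q'\in W^Q$. The element $[Q+tQ',Q+tQ']$ commutes with $H_Q$. For small $t$, it is invertible on $(W^Q)^\perp$, so by minimality it annihilates $W^Q$. Hence $[W^Q,W^Q]$ annihilates $W^Q$ and is abelian. Its complexification consists of semisimple elements, so the null squares of $W^Q$ vanish. Thus $[Q',Q']=|Q'|^2H_Q$ for all $Q'\in W^Q$.

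As in Lemma 4.1, $\operatorname{ad}Q$ maps $(W^Q)^\perp$ isomorphically onto $[\mathfrak d_{\bar0},H_Q]$. So the derivative of $Q\mapsto H_Q$ is tangent to the adjoint orbit of $H_Q$. Invariant polynomials are consequently constant along this map, and its image lies in a single adjoint orbit $O$.

It follows that $\dim W^Q=j$ for every $Q$, and that $Q\mapsto H_Q$ is a fibre bundle over $O$ whose fibres are the unit spheres of the $W^Q$. The orbit $O$ is not a point, because some null square is non-zero. It is therefore a simply connected flag manifold with $\pi_2(O)\neq0$. The homotopy sequence gives $\pi_2(O)\cong\pi_1(S^{j-1})$, so $j=2$.

The group generated by $\mathfrak d_{\bar0}$ is transitive on the sphere. Indeed, an orbit which was not open would cover $O$ and give a section of the circle bundle. Then $\pi_2(O)$ would inject into the trivial group $\pi_2(S^{\dim W-1})$.

The closure of this group is thus transitive and preserves the line field tangent to the fibres. The compact connected linear groups transitive on a sphere of dimension at least 8 are the standard forms of
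$$\mathrm{SO},\quad\mathrm{SU},\quad\mathrm U,\quad\mathrm{Sp},\quad\mathrm{Sp}\cdot\mathrm U(1),\quad\mathrm{Sp}\cdot\mathrm{Sp}(1),$$
and $\operatorname{Spin}(9)$ acting on $S^{15}$ [5, 6, 19]. Only $\mathrm{SU}$, $\mathrm U$, $\mathrm{Sp}$ and $\mathrm{Sp}\cdot\mathrm U(1)$ preserve a line field. In each of these cases, $W^Q=\mathbb CQ$ for an invariant complex structure.

Let $\mathfrak k$ be the corresponding simple ideal of $\mathfrak d_{\bar0}$. The map $Q\mapsto[Q,Q]$ is Hermitian and equivariant, and its values span $\mathfrak d_{\bar0}$. Its $\mathfrak k$-component is therefore a non-zero multiple of the moment map. Its component in the centraliser of $\mathfrak k$ is invariant, hence of the form $|Q|^2H$. Finally, $[H_Q,Q]=0$ determines the action of $H$. ∎

**Proposition 4.5.** *Under the assumptions of this subsection, $\delta\leq8$.*

*Proof.* Suppose that $\delta\geq9$, so that Lemma 4.4 applies.

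*Step 1. The module $E$.* Every non-trivial real $\mathfrak k$-module has dimension at least $2d$. Hence $m\geq2d\geq10$. By (3.1), the complement $U^\perp\subseteq S_+$ has dimension at most $2d-9$, so $\mathfrak k$ acts trivially on it. By Lemma 4.1, every null square therefore has rank at most $2m$ on $S_+\otimes\mathbb C$.

Every non-zero element of $\mathfrak{so}(E_{\mathbb C})$ has rank at least $L/4$ there. To see this, note that the closure of the cone over its orbit contains a root vector, and root vectors have rank $L/4$. Thus $L\leq8m$, which leaves $m\in\{10,11,12,16\}$.

In these dimensions, $E$ is the standard representation of $\mathfrak k$ plus a trivial one, with one possible exception. This is the 14-dimensional representation of $\mathfrak{sp}(3)$, with $m=16$ and $L=128$. In that case a long-root $\mathfrak{su}(2)$ acts on $E$ as two copies of $\mathbb C^2$ plus a trivial summand. Its root vector is a null square of rank $3L/8=48>2m$, which is impossible.

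In the remaining steps, weights refer to the standard Cartan subalgebra of $\mathfrak k$, with coordinates $\xi_j$. Superscripts denote complex weight spaces, and we write $Qb$ for $[Q,b]$.

*Step 2. The case $\mathfrak k=\mathfrak{su}(d)$.* Let $Q_j\in W^{1,0}$ be unit vectors of weight $\xi_j$, and put $h_j=[Q_j,\bar Q_j]$. By Lemma 4.4, $h_j$ annihilates $Q_j$. It acts on each $Q_l$ with $l\neq j$ by one constant $c\in i\mathbb R\setminus\{0\}$.

The weights of $S_+$ are among those of $\wedge^\bullet\mathbb C^d$. The weights of $\mathcal B$ are $0$ and $\pm\xi_j$. Let $b\in\mathcal B^{\xi_1}$, and let $1,j,l$ be distinct. Since $d\geq5$, comparison of weights gives
$$\bar Q_jb=0,\qquad Q_lQ_jb=0,\qquad \bar Q_lQ_jb=0.$$
It follows that $0=h_lQ_jb=Q_j(h_l+c)b$. Apply $\bar Q_j$, and note that $h_j=h_l$ on $\mathcal B^{\xi_1}$. This gives $h_l(h_l+c)=0$ on that space. There $h_1=h_l-c$, so $h_1$ is diagonalisable with eigenvalues in $\{-c,-2c\}$.

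Define a skew-Hermitian form on $\mathcal B^{\xi_1}$ by $[\bar b,b']=\Omega(b,b')e_+$. Equation (4.1), applied to $Q_1+\bar Q_1$, gives $-\Omega(b,h_1b)\geq0$. The eigenspaces of $h_1$ are $\Omega$-orthogonal, so the Hermitian form $c\,\Omega$ is positive semidefinite.

But for non-zero $x\in E^{\xi_1}$, we have $\Omega(K_x,K_x)=0$ and $\Omega(K_x,x)\neq0$. This is impossible for a semidefinite form.

*Step 3. The case $\mathfrak k=\mathfrak{sp}(p)$.* Let $Q_{\pm j}\in W^{1,0}$ be unit vectors of weight $\pm\xi_j$, and let $H$ act on $W^{1,0}$ by $c\neq0$. By Lemma 4.4, we can normalise $H$ so that $h_{\pm j}=[Q_{\pm j},\bar Q_{\pm j}]$ acts on the weight $\sum\lambda_i\xi_i$ as $H\mp c\lambda_j$. The non-zero weights of $\mathcal B$ are the $\pm\xi_j$, each of multiplicity 4.

Suppose that $u\in U_{\mathbb C}$ has a weight with at least three non-zero coordinates. Then $W$ annihilates $u$, and hence so do all the $h_{j}-h_{-j}$. So $u=0$.

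By Step 1, $U_{\mathbb C}$ contains every weight space of $S_+\otimes\mathbb C$ of non-zero weight. The half-spin representations of $\mathbb H^p$ have the weights in $\{0,\pm1\}^p$ with an even, respectively odd, number of non-zero coordinates. Therefore $p=3$, $m=12$, and only the even half-spin representation occurs in $S_+$. It follows that
$$\dim U^{\xi_1+\xi_2}=L/16\geq4.$$

By weights, $Q_3$, $\bar Q_3$, $Q_1$ and $\bar Q_{-1}$ annihilate this space. The first two show that $H$ acts on it as zero, so $h_{\pm1}$ act invertibly. The last two then show that $\bar Q_1$ and $Q_{-1}$ are injective on it.

Their images lie in $\mathcal B^{\xi_2}$, in the eigenspaces of $H$ with eigenvalues $-c$ and $c$ respectively. Thus $8\leq\dim\mathcal B^{\xi_2}=4$, a contradiction. ∎

## 5 The supersymmetry gap

### 5.1 An extremal plane wave

**Proposition 5.1.** *For every $n\geq12$ and every $S$, there is a non-trivial filtered subdeformation of $\mathfrak s$ with odd dimension $L+8$.*

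*Proof.* Write $E=E_1\oplus E_2$ orthogonally, with $\dim E_1=8$, and let $\pi$ be the projection to $E_1$. The involution $\chi=c_1\cdots c_8$ anticommutes with $c(E_1)$ and commutes with $c(E_2)$. Its eigenspaces in $S_\pm$ have dimension $L/2\geq16$.

Choose an irreducible, eight-dimensional $\mathrm{Cl}_{\bar0}(E_1)$-submodule $W\subseteq S_-$ on which $\chi=1$. Then $U_1=c(E_1)W$ has dimension 8, and it equals $c(E_1)Q$ for every non-zero $Q\in W$.

Choose an eight-dimensional subspace $U_2\perp U_1$ of the $(-1)$-eigenspace of $\chi$ in $S_+$. Both $U_1$ and $U_2$ are orthogonal to $c(E_2)W$. Let $I$ be a skew map of $S_+$ which exchanges $U_1$ and $U_2$ isometrically and vanishes on their orthogonal complement.

Consider the subalgebra $\mathfrak m=\mathbb Re_+\oplus E\oplus\mathfrak n\oplus S_+$ of $\mathfrak s$. For $Q\in W$, define an odd map of $\mathfrak m$ by $D_Qe_+=0$ and
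$$D_QK_x=-c_xQ,\qquad D_Qx=\tfrac12Ic_xQ,\qquad D_Qq=\kappa(Q,q)-\tfrac12K_{\kappa(Q,Iq)}.$$
The derivation property needs checking only on the pairs $(K_x,q)$ and $(x,q)$. There it follows from the formula for $\kappa(Q,q)$ and the skew-symmetry of $I$.

We have $\kappa(Q,Ic_xQ)=0$ and $I^2c_xQ=-c_{\pi x}Q$. Moreover, $c_{\kappa(Q,q)}Q=|Q|^2\Pi q$, where $\Pi$ is the orthogonal projection to $c(E)Q$, and $I\Pi+\Pi I=I$. These identities give $2D_Q^2=|Q|^2D$, where
$$DK_x=-2x,\qquad Dx=\tfrac12K_{\pi x},\qquad Dq=Iq,\qquad De_+=0.$$

The map $D$ is independent of $Q$, so it commutes with every $D_Q$. Hence the superalgebra $\mathbb Re_-\oplus W$, with $[Q,Q]=|Q|^2e_-$, acts on $\mathfrak m$ by derivations. The semidirect product is a filtered deformation of $V\oplus(W\oplus S_+)\oplus\mathfrak n$. It is non-trivial because $\operatorname{ad}e_-$ has the eigenvalues $\pm i$, whereas the graded algebra is nilpotent. ∎

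The homogeneous space of this example is the product of a ten-dimensional Cahen–Wallach plane wave with $\mathbb R^{n-10}$. It is curved, since $\theta(e_-,x)=\frac12K_{\pi x}$.

The formulae $\beta_-=I\oplus0$ and (3.2) extend $\beta$ to an $\mathfrak n$-invariant map on all of $S$. The construction in the proof of [2, Theorem 5.6] then gives an invariant connection on the spinor bundle, and realises $W\oplus S_+$ by parallel sections of it.

### 5.2 Proof of the Main Theorem

Let $(S',\beta)$ be a symbol with $\beta\neq0$. By Proposition 3.2, we may assume that it is adapted, and by Lemma 3.3 its weight is 0 or 1.

In weight 0, Proposition 3.4 and (3.1) give $\delta\leq2$. In weight 1, Propositions 4.2, 4.3 and 4.5 cover all the possibilities. We conclude that
$$\delta\leq16\quad\text{for all }n,\qquad\qquad \delta\leq8\quad\text{for }n\geq12.\tag{5.1}$$

A non-trivial subdeformation either has odd dimension at most $L$, or has a symbol with $\beta\neq0$ by Section 2.2. This proves (1) and (2). Part (3) is Proposition 5.1. ∎

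**Corollary 5.2** (geometric gap). *Let $(M,g)$ be a connected Lorentzian spin manifold of dimension $n\geq3$. Let its spinor bundle have rank $N$, a positive Dirac current and an arbitrary connection $\mathcal D$. Let $\mathfrak S$ be a space of $\mathcal D$-parallel spinor fields whose Dirac currents are Killing vector fields. Suppose that these currents and $\mathfrak S$ span a Lie superalgebra under the Dirac current and the Lie derivatives.*

*If $\dim\mathfrak S>\frac N2+16$, or if $n\geq12$ and $\dim\mathfrak S>\frac N2+8$, then $g$ is flat and every element of $\mathfrak S$ is parallel for the Levi-Civita connection $\nabla$.*

*Proof.* Fix $p\in M$, and let $S'$ be the space of values of $\mathfrak S$ at $p$. The Killing transport formulae of [2, Section 3.2] use only that the vector fields are Killing and that the spinors are $\mathcal D$-parallel. They identify the superalgebra with one of the form (2.1), where $\beta=(\nabla-\mathcal D)_p|_{S'}$.

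Thus $(S',\beta)$ is a symbol, and (5.1) gives $\beta=0$. Since $p$ is arbitrary, the elements of $\mathfrak S$ are $\nabla$-parallel. The curvature therefore annihilates $S'$ at each point, and it vanishes by Theorem 2.1. ∎

**Remark 5.3.** The space $\mathfrak S$ need not contain all $\mathcal D$-parallel spinors, and $\mathcal D$ need not be admissible. Corollary 5.2 therefore covers the constrained Killing spinors of [2, Section 3.3] whenever they generate a superalgebra with these brackets.

**Remark 5.4.** The constant 16 cannot be lowered uniformly, because the Freund–Rubin backgrounds have $\dim\mathfrak g_{\bar1}=N=32$. For $N\leq32$, the bound imposes no restriction. For $n\leq11$ and $N>32$, we have not determined the exact maximum. Nor have we classified the deformations attaining the maximum in dimension $n\geq12$.
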